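\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\real}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\hook}{\mathcal{H}}
\newcommand{\pol}{\mathcal{P}}
\newcommand{\bes}{\mathcal{B}}
\newcommand{\lat}{\mathcal{L}}
\newcommand{\Schur}{\mathbb{S}}

\title{A smooth global model for scattering in layered media\\ with mode conversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
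\maketitle

\begin{abstract}
For acoustic waves in piecewise constant layered media, Gibson showed that one linear system with smooth coefficients governs the impulse responses of all $n$-layered media, and that each amplitude is a product of $n$ scalar polynomials. These results allow a single wave mode in each direction. We remove that restriction. For any number of modes, coupled arbitrarily at the interfaces, we construct a system of first and second order linear equations with polynomial coefficients whose unique distributional solution pushes forward to the impulse response. Its boundary data involve only the rays that pass each interface at most once in each direction. Every amplitude is a product of $n$ explicit polynomial matrices, one for each interface. With $m$ modes in each direction the matrices have size at most $\binom{2m-2}{m-1}$, whatever the number of layers or reflections; for anisotropic elastic waves this bound is $6$. We prove that the sizes are the least possible, for every amplitude and in every layer. The product formula extends to arbitrary finite networks.
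\end{abstract}

\tableofcontents

\section{Introduction}

An impulse sent into a piecewise constant layered medium returns as a train of echoes, each a sum over many rays with a common travel time. For acoustic waves these sums are well understood. Gibson \cite{G} found a linear system of PDEs with smooth coefficients, in which the reflection coefficients are independent variables, whose unique solution encodes the response of every $n$-layered medium. The amplitudes in this solution are products of \emph{scattering polynomials}, one for each interface. He asked whether other equations with discontinuous coefficients have such global models \cite[\S5.3]{G}, \cite[\S4]{G17}.

Elastic and electromagnetic media carry several modes in each direction. The modes travel at different speeds and are converted into one another at the interfaces. Reflection coefficients become noncommuting matrices, and the amplitudes no longer factor into scalars. In this paper we extend the main theorems of \cite{G} to any number of modes. The results are as follows.

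\renewcommand{\theenumi}{\Roman{enumi}}
\begin{enumerate}
\item One system of first and second order linear PDEs with polynomial coefficients governs all $n$-layered media with given numbers of modes. It has exactly one distributional solution (Theorem~\ref{thm-unique}). The boundary datum in \cite{G} is a sum over all rays. Here only rays that pass each interface at most once in each direction are prescribed, and the equations supply the rest.
\item Each amplitude is an ordered product of $n$ explicit polynomial matrices (Theorem~\ref{thm-capture}). Their entries form a basis of separated solutions of the system (Theorem~\ref{thm-basis}).
\item If the rays of an echo use $p$ upgoing and $q$ downgoing modes in some layer, the matrices have size $\binom{p+q-2}{p-1}$ there. No smaller size is possible for any echo, even for lossless media (Theorem~\ref{thm-optimal}).
\item The product formula holds on every finite network, with source and receiver anywhere (Corollary~\ref{cor-network}).
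\end{enumerate}
\renewcommand{\theenumi}{\arabic{enumi}}

\subsection{Related literature}

The scalar product formula was obtained combinatorially in \cite{G14}. It was connected with a smooth system in \cite{G}, and developed further in \cite{G17,G19}. All of this work has one mode in each direction. For elastic media the standard exact tool is a matrix recurrence in the frequency domain \cite{Ken}, which does not display the individual echoes. In the time domain, seismologists group rays into classes of kinematic and dynamic analogues and sum over the classes; see Hron \cite{Hr} and, with conversions, Smirnova \cite{Sm}. Schanz and Smilansky \cite{SS} sum similar classes on a one-dimensional quantum graph. We know of no earlier global model with mode conversion, and no earlier factorization of the amplitudes into matrices of optimal size.

Several of our tools come from other subjects. Walks with prescribed transitions are counted by the BEST theorem \cite[\S5.6]{St}, or equivalently by Whittle's formula \cite{Wh}. Expanding a matrix-tree determinant across a cut is an idea used by Bodlaender, Cygan, Kratsch and Nederlof \cite{BCKN}. Raz and Spieker \cite{RS} used hook representations to show that the matrix recording which pairs of perfect matchings of $K_{m,m}$ form a Hamiltonian cycle has rank $\binom{2m-2}{m-1}$. That is the counterpart of III for a layer in which each mode is used exactly once. Lemmas~\ref{lem-closure} and~\ref{lem-bessel} below are elementary forms of facts underlying the composition series of Faraut and Kor\'anyi \cite{FK}, and the operators in the second are known as Bessel operators \cite{MS}. We include direct proofs of both.

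\section{The usual model with several modes}\label{sec-model}

Let $y$ denote depth, and consider the hyperbolic system
\begin{equation}\label{model}
\eta(y)\frac{\partial u}{\partial t}+\Sigma\frac{\partial u}{\partial y}=0,\qquad u(t,y)\in\complex^{p+q}.
\end{equation}
Here $\Sigma$ is a constant hermitian matrix with $q$ positive and $p$ negative eigenvalues, and $\eta$ is a positive definite step function with jumps at $0<y_1<\dots<y_n$, where $n\ge2$. Normally incident plane waves obey (\ref{model}) with $p=q=1$ in acoustics, $p=q=2$ in anisotropic dielectrics, and $p=q=3$ in anisotropic elastic solids. Layer $j$ is the interval $y_{j-1}<y<y_j$, where $y_0=0$ is the depth of the source and receiver.

On each interval where $\eta$ is constant, choose a basis with $\Sigma v_e=c_e\eta v_e$ and $v_e^*\Sigma v_{e'}=\pm\delta_{ee'}$. A solution is a sum of \emph{modes} $f(t-y/c_e)v_e$, of which $q$ travel down and $p$ travel up. At an interface $u$ is continuous, and hence so is the flux $u^*\Sigma u$. The vectors of arriving and departing amplitudes therefore have equal norms, and are related by a unitary matrix
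\begin{equation}\label{blocks}
S_j=\begin{pmatrix}A_j&B_j\\ C_j&D_j\end{pmatrix}.
\end{equation}
The blocks $A_j$ and $D_j$ reflect waves arriving from above and below, respectively; $B_j$ transmits upward and $C_j$ downward.

Conversely, every sequence of unitary matrices with invertible blocks $B_j$ arises from some $\eta$, with arbitrary speeds. Indeed, such an $S_j$ defines a flux-preserving map from the amplitudes above $y_j$ to those below. This determines the matrix $F$ of basis vectors below $y_j$ from the one above, and one takes $\eta=(F^*)^{-1}\diag(|c_e|^{-1})F^{-1}$.

\subsection{The complexified model}

From now on the $S_j$ are arbitrary complex matrices, and the number of modes may vary from layer to layer. Layer $j$ has nonempty ordered sets $\PP_j$ of upgoing modes and $\QQ_j$ of downgoing modes, of sizes $p_j$ and $q_j$. The rows of $S_j$ are indexed by $\PP_j\sqcup\QQ_{j+1}$ and its columns by $\QQ_j\sqcup\PP_{j+1}$.

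We treat one entry of the matrix-valued response at a time. So we fix a source mode $\mathsf s$ and a receiver mode $\mathsf r$. The other modes of layer $1$ and the modes below $y_n$ do not affect this entry, and we delete them:
\[
\QQ_1=\{\mathsf s\},\qquad \PP_1=\{\mathsf r\},\qquad \PP_{n+1}=\QQ_{n+1}=\emptyset .
\]
Let $\EE$ be the set of all modes, and $\mathcal S$ the complex vector space of all $S=(S_1,\dots,S_n)$. Each mode other than $\mathsf s$ labels exactly one row among the $S_j$, and each mode other than $\mathsf r$ labels exactly one column. We may thus assemble the $S_j$ into one square matrix $(S_{il})_{i,l\in\EE}$, with zeros in the remaining positions.

Let $\tau_e>0$ be the time that mode $e$ takes to cross its layer, and $f_e(t)$ its amplitude at the end of the crossing. For an impulsive source and a medium initially at rest,
\begin{equation}\label{delay}
f_{\mathsf s}(t)=\delta(t-\tau_{\mathsf s}),\qquad f_i(t)=\sum_lS_{il}f_l(t-\tau_i)\quad(i\ne\mathsf s).
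\end{equation}
The \emph{impulse response} is $G=f_{\mathsf r}$.

\subsection{Rays and the backward recurrence}

A \emph{ray} is a sequence of modes from $\mathsf s$ to $\mathsf r$ in which each step $l\to i$ corresponds to an entry $S_{il}$ of some $S_j$. Its \emph{value} is the product of these entries. Write $\nat=\{0,1,\dots\}$. For $k\in\nat^\EE$, let the \emph{amplitude} $\gamma_k(S)$ be the sum of the values of the rays that use each mode $e$ exactly $k_e$ times. Iterating (\ref{delay}) gives the locally finite sum
\begin{equation}\label{rays}
G(t)=\sum_k\gamma_k(S)\,\delta(t-\langle k,\tau\rangle).
\end{equation}

A \emph{weight} for a layer with mode sets $\PP,\QQ$ is a pair $\kappa=(\alpha,\beta)\in\nat^\PP\times\nat^\QQ$ in which $\alpha$ and $\beta$ have the same sum, denoted $|\kappa|$. For $1\le j\le n$ let $k_j$ be the restriction of $k$ to layer $j$, and put $k_{n+1}=0$. A ray crosses each layer equally often in the two directions, and cannot skip a layer. So $\gamma_k=0$ unless $k$ belongs to
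\[
\lat=\{k\in\nat^\EE:\ \text{each }k_j\text{ is a weight},\ |k_1|=1,\ \text{and }k_j=0\Rightarrow k_{j+1}=0\}.
\]

When only one interface is under discussion we drop the index $j$, and mark the lower layer with a prime. For $X$ of size $p'\times q'$ put
\[
\Psi^S(X)=A+BX(1-DX)^{-1}C .
\]
Introduce variables $z_e$ for $e\in\EE$, and let $Z_j^+$ and $Z_j^-$ be the diagonal matrices of the variables indexed by $\PP_j$ and $\QQ_j$. Splitting rays at their visits to the $j$th interface gives the classical backward recurrence \cite{Ken}, as an identity of formal power series:
\begin{equation}\label{backward}
Y_n=Z_n^+A_nZ_n^-,\qquad Y_j=Z_j^+\Psi^{S_j}(Y_{j+1})Z_j^-,\qquad Y_1=\sum_k\gamma_k(S)z^k .
\end{equation}

\subsection{Essential questions}

Time-limited data consist of finitely many terms of (\ref{rays}), so the task is to understand the polynomials $\gamma_k$. A small example shows what changes when modes convert. Let $n=2$ and $p_2=q_2=2$, and let every $k_e=1$. Denoting the entries of $A_2,B_1,C_1,D_1$ by lower case letters, we have
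\begin{equation}\label{example}
\gamma_k=\mu_1\,a_{11}a_{22}+\mu_2\,a_{12}a_{21},\qquad
\begin{aligned}\mu_1&=b_1d_{12}c_2+b_2d_{21}c_1,\\ \mu_2&=b_1d_{22}c_1+b_2d_{11}c_2 .\end{aligned}
\end{equation}
This is not a function of $S_1$ times a function of $S_2$. Two such products are needed. How many are needed in general, and does the number stay bounded as the rays grow longer? And is the dependence on $S$ still governed by linear equations?

\section{Statement of the main results}

\subsection{Key ingredients: the single-pass response and a matrix wave operator}

Put $\check B_j=B_j(1-A_{j+1}D_j)^{-1}$ and $\check C_j=(1-D_jA_{j+1})^{-1}C_j$. The \emph{single-pass response} is the power series
\begin{equation}\label{single}
\mathcal E(S)=A_1+\sum_{j=2}^n\bigl(\check B_1\cdots\check B_{j-2}\bigr)B_{j-1}A_j\bigl(\check C_{j-1}\cdots\check C_1\bigr).
\end{equation}
It is the sum of the values of the rays that pass each interface at most once in each direction. Such a ray descends to a deepest layer $j$ and then returns, and the inverses account for reverberation within one layer at a time.

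For one interface write $\partial_{il}=\partial/\partial S_{il}$. For each row $i$ and column $l$ define the \emph{wave operator}
\begin{equation}\label{box}
\Box_{il}=\sum_{i',l'}\Gamma_{i'l'}\,\partial_{i'l}\,\partial_{il'},\qquad\text{where}\qquad
\Gamma=\begin{pmatrix}0&B\\-C&0\end{pmatrix}.
\end{equation}

Finally, a polynomial in a matrix variable $X$ is a \emph{hook polynomial} if it is a linear combination of $1$ and the functions $\tr\bigl((MX)^N\bigr)$, where $M$ is a constant matrix and $N\ge1$. The name is explained in \S\ref{sec-hook}.

\subsection{A global model}

Let $U(S,x)$ be an unknown distribution on $\mathcal S\times\real^\EE$. For every interface, and every row $i$ and column $l$ of its matrix, we impose the Cauchy--Riemann, coupling and wave equations
\begin{gather}
\partial U/\partial\overline{S}_{il}=0,\label{CR}\\
\sum_{l'}S_{il'}\partial_{il'}U=x_iU,\qquad \sum_{i'}S_{i'l}\partial_{i'l}U=x_lU,\label{coupling}\\
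\Box_{il}U=0.\label{wave}
\end{gather}
No assumption is made on the support of $U$. By Lemma~\ref{lem-lattice}, equations (\ref{CR}) and (\ref{coupling}) force $U=\sum_kW_k(S)\delta(x-k)$, where the $W_k$ are polynomials with no monomials in common. Thus $\int U\,dx=\sum_kW_k$ is a well-defined formal power series.

The boundary conditions are imposed at $B_j=0$, where the interfaces become opaque. They are
\begin{gather}
\int U\,dx\equiv\mathcal E\quad\text{modulo monomials of degree at least two in some }B_j,\label{trace}\\
\det\bigl(\xi\,\partial_{B_j}\zeta\bigr)^r\,U\Big|_{B_j=0}=0\qquad\bigl(1\le j<n,\quad 2\le r\le\min\{p_j,p_{j+1}\}\bigr).\label{squares}
\end{gather}
Here $\partial_{B_j}$ is the matrix of derivatives in the entries of $B_j$, and $\xi,\zeta$ are arbitrary constant matrices of sizes $r\times p_j$ and $p_{j+1}\times r$. Condition (\ref{squares}) is vacuous in the scalar case. In general it cannot be omitted; see \S\ref{sec-unique}.

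To write down the solution we need some notation. For a vector $\alpha$, let $\alpha^\circ$ be its support with the first element removed; thus $0^\circ=\emptyset$. For a weight $\kappa=(\alpha,\beta)$ put
\[
\mathcal I(\kappa)=\{(I,J):I\subset\alpha^\circ,\ J\subset\beta^\circ,\ \#I=\#J\},\qquad
\omega(\kappa)=\#\mathcal I(\kappa)=\binom{\#\alpha^\circ+\#\beta^\circ}{\#\alpha^\circ}.
\]

Let $\kappa=(\alpha,\beta)$ and $\kappa'=(\alpha',\beta')$ be weights for the layers above and below an interface. A \emph{table of type} $(\kappa,\kappa')$ is a nonnegative integer matrix $\nu$, of the same shape as $S$, with row sums $\rho=(\alpha,\beta')$ and column sums $(\beta,\alpha')$. A polynomial has type $(\kappa,\kappa')$ if it is a linear combination of the corresponding monomials $S^\nu$. We use multi-index notation for powers and factorials.

The off-diagonal blocks $\nu^B$ and $\nu^C$ of a table have the same total, which we call $s$. If $\kappa'\ne0$ and $s\ge1$, set
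\begin{equation}\label{tilde}
\theta(\nu)=\frac{s}{|\kappa'|},\qquad
\tilde\nu=\nu+\frac1s\begin{pmatrix}\nu^B\one\\-\nu^C\one\end{pmatrix}\begin{pmatrix}\one^T\nu^C&-\one^T\nu^B\end{pmatrix},
\end{equation}
where $\one$ is a column of ones. If $\kappa'=0$, set $\theta(\nu)=1$ and $\tilde\nu=\nu$. In either case the \emph{reduced table} is
\begin{equation}\label{hat}
\hat\nu_{il}=\frac{\tilde\nu_{il}}{\rho_i}-\frac{\tilde\nu_{i^*l}}{\rho_{i^*}}\qquad
\bigl(i\in\alpha^\circ\sqcup\beta'^{\circ},\quad l\in\beta^\circ\sqcup\alpha'^{\circ}\bigr).
\end{equation}
Here $i^*$ is the first element of the support of $\alpha$ if $i\in\alpha^\circ$, and of the support of $\beta'$ if $i\in\beta'^\circ$. We write $M[I,J]$ for a submatrix, with rows and columns in their inherited order. An empty determinant equals $1$.

\begin{defn}[matrix scattering polynomials]\label{defn-Phi}
Let $\Phi^{(\kappa,\kappa')}(S)$ be the $\omega(\kappa)\times\omega(\kappa')$ matrix whose entry in row $(I,J)\in\mathcal I(\kappa)$ and column $(I',J')\in\mathcal I(\kappa')$ is
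\[
(-1)^{\#I'}\sum_\nu\frac{\rho!}{\nu!}\,\theta(\nu)\,\det\hat\nu[I\sqcup J',J\sqcup I']\;S^\nu .
\]
The sum is over the tables of type $(\kappa,\kappa')$, restricted to $s\ge1$ if $\kappa'\neq0$. In particular $\Phi^{(0,0)}=1$.
\end{defn}

These polynomials are the separated solutions of the wave equations, in the following sense.

\begin{thm}\label{thm-basis}
Let $\kappa\ne0$. The entries of $\Phi^{(\kappa,\kappa')}$ form a basis of the space of hook polynomials in $S$ of type $(\kappa,\kappa')$ that are annihilated by every $\Box_{il}$.
\end{thm}

The next two results extend Theorems 3.2 and 3.3 of \cite{G}.

\begin{thm}\label{thm-unique}
The system \textup{(\ref{CR})--(\ref{squares})} has exactly one distributional solution, namely
\[
\mathscr G(S,x)=\sum_{k\in\lat}\Phi^{(k_1,k_2)}(S_1)\,\Phi^{(k_2,k_3)}(S_2)\cdots\Phi^{(k_n,0)}(S_n)\;\delta(x-k).
\]
\end{thm}

The matrix product is a scalar, since $\omega(k_1)=\omega(0)=1$. Let $\tau_*$ denote pushforward by $x\mapsto\langle x,\tau\rangle$, which takes $\delta(x-k)$ to $\delta(t-\langle k,\tau\rangle)$.

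\begin{thm}\label{thm-capture}
For every $k\in\lat$,
\begin{equation}\label{product}
\gamma_k(S)=\Phi^{(k_1,k_2)}(S_1)\,\Phi^{(k_2,k_3)}(S_2)\cdots\Phi^{(k_n,0)}(S_n).
\end{equation}
Hence $G=\tau_*\mathscr G(S,\cdot)$ for every $S\in\mathcal S$ and all positive travel times $\tau$.
\end{thm}

The data up to time $t_0$ are obtained by keeping the terms with $\langle k,\tau\rangle\le t_0$. For the example (\ref{example}), formula (\ref{product}) reads
\[
\gamma_k=\begin{pmatrix}\dfrac{\mu_1+\mu_2}2&\dfrac{\mu_1-\mu_2}2\end{pmatrix}
\begin{pmatrix}a_{11}a_{22}+a_{12}a_{21}\\ a_{11}a_{22}-a_{12}a_{21}\end{pmatrix}.
\]

\subsection{How the amplitudes depend on the interfaces}

By (\ref{product}), the parts of the medium above and below layer $j$ interact, in a given echo, through $\omega(k_j)$ numbers. This count is exact.

\begin{thm}\label{thm-optimal}
Let $k\in\lat$ and $2\le j\le n$. The least $R$ for which there are functions $f_m,g_m$ with
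\[
\gamma_k(S)=\sum_{m=1}^Rf_m(S_1,\dots,S_{j-1})\,g_m(S_j,\dots,S_n)
\]
is $R=\omega(k_j)$. This remains true if each interface matrix is restricted to a Zariski dense set.
\end{thm}

So no factorization of $\gamma_k$ into an ordered product of one-interface matrices has a smaller size than (\ref{product}) in any layer. With $m$ modes in each direction the largest size that occurs is $\binom{2m-2}{m-1}$, which equals $1,2,6$ for $m=1,2,3$. An amplitude factors into scalars if and only if, in each layer, its rays use at most one upgoing mode or at most one downgoing mode. A nonempty open subset of the unitary group is Zariski dense among all matrices. By \S\ref{sec-model}, the theorem therefore holds already within the class of lossless systems (\ref{model}).

Since the interface matrices are arbitrary, layered media include all finite networks. By a \emph{network} we mean junctions $1,\dots,n$ joined by finitely many directed channels with positive delays, where each junction maps its arriving amplitudes linearly to its departing ones. There is also one input line and one output line, attached at any junctions. A channel from a junction to itself is first subdivided.

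\begin{cor}\label{cor-network}
Suppose that $b_j$ channels of a network lead from $\{1,\dots,j-1\}$ to $\{j,\dots,n\}$, and $a_j$ channels lead back. Then the total value of the rays that use each channel a prescribed number of times is zero or a product \textup{(\ref{product})}, with $\omega(k_j)\le\binom{a_j+b_j}{a_j}$.
\end{cor}

\begin{proof}
Regard junction $j$ as the $j$th interface. Replace each channel by one mode in each layer between its ends, passing the intervening interfaces with coefficient $1$, and divide its delay among these modes. Connect the input and output lines to layer $1$ in the same way. After adding uncoupled modes where necessary, $p_j=a_j+1$ and $q_j=b_j+1$. The rays of nonzero value in the two structures correspond, so Theorem~\ref{thm-capture} applies.
\end{proof}

In particular, the corollary covers transmission through a layered medium, and buried sources and receivers.

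\subsection{The scalar case}

Suppose all $p_j=q_j=1$, and let $N=|\kappa|$ and $N'=|\kappa'|$ be positive. With $m_s=A^{N-s}(BC)^sD^{N'-s}$, Definition~\ref{defn-Phi} gives
\[
\Phi^{(\kappa,\kappa')}=\sum_{s\ge1}\binom Ns\binom{N'-1}{s-1}m_s .
\]
Restrict to $A=\bar w$, $D=-w$, $BC=1-|w|^2$. By Leibniz's rule the result is the scattering polynomial $\varphi^{(N,N')}(w)$ of \cite{G}. For a sum $\sum_se_sm_s$, the wave equations say that
\[
\epsilon_s:=(N-s)(N'-s)e_s-s(s+1)e_{s+1}=0\qquad(0\le s<\min\{N,N'\}).
\]
On the other hand, direct differentiation of the restricted monomials gives
\[
\bigl((1-|w|^2)\partial_w\partial_{\bar w}+NN'\bigr)\sum_se_sm_s=\sum_s\epsilon_s\,(m_s-m_{s+1}).
\]
Thus (\ref{wave}) reduces to the Helmholtz equation for the hybrid laplacian of \cite{G}.

\section{Proof of the main results}

We first prove the product formula by counting rays. We then obtain a second factorization from hook polynomials, and compare the two to prove Theorems~\ref{thm-basis} and~\ref{thm-optimal}. The global system is treated last.

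\subsection{Counting rays}

For a block matrix $T$ of the form (\ref{blocks}), let $\Lambda(T)$ be the matrix of signed minors
\[
\Lambda(T)_{(I,J),(I',J')}=(-1)^{\#I'}\det T[I\sqcup J',J\sqcup I'].
\]
Here $I\subset\PP$ and $J\subset\QQ$ have equal size, as do $I'\subset\PP'$ and $J'\subset\QQ'$.

\begin{lem}\label{lem-chain}
Let $T_1,\dots,T_n$ be interface matrices with blocks $A_j,B_j,C_j,D_j$, assembled into a square matrix $T$. Empty mode sets are allowed. Put $Y_n=A_n$ and $Y_j=\Psi^{T_j}(Y_{j+1})$. Whenever these are defined,
\begin{equation}\label{elim}
\det(1-T)=\prod_{j<n}\det(1-D_jY_{j+1}).
\end{equation}
In all cases, $\det(1-T)$ is the $(\emptyset,\emptyset)$ entry of the column $\Lambda(T_1)\cdots\Lambda(T_n)$.
\end{lem}

\begin{proof}
The principal block of $1-T$ on layer $n$ is $\left(\begin{smallmatrix}1&-A_n\\-D_{n-1}&1\end{smallmatrix}\right)$, with determinant $\det(1-D_{n-1}A_n)$. Its Schur complement is the corresponding matrix for $n-1$ layers, with $A_{n-1}$ replaced by $Y_{n-1}$. For one layer the determinant is $1$. This proves (\ref{elim}).

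For one interface,
\begin{align*}
\det(1-DY)\,\det\Psi^T(Y)[I,J]
&=\det\begin{pmatrix}A[I,J]&(BY)[I,\QQ']\\-C[\QQ',J]&1-DY\end{pmatrix}\\
&=\sum_{J'\subset\QQ'}(-1)^{\#J'}\det\begin{pmatrix}A[I,J]&(BY)[I,J']\\ C[J',J]&(DY)[J',J']\end{pmatrix}\\
&=\sum_{(I',J')}\Lambda(T)_{(I,J),(I',J')}\det Y[I',J'].
\end{align*}
The three steps are a Schur complement, expansion in the diagonal entries $1$, and the Cauchy--Binet formula. Iterating this identity and using (\ref{elim}) proves the second assertion for small $T$. Both sides are polynomials, so it holds for all $T$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm-capture}}

Fix $k\in\lat$. Deleting the layers and modes on which $k$ vanishes changes neither side of (\ref{product}). So assume that every $k_e\ge1$, allowing $n=1$. Put $N_j=|k_j|$ and $K=\diag(k_e)$.

The value of a ray counted by $\gamma_k$ is $S^\nu$, where $\nu$ is assembled from tables $\nu_j$ of type $(k_j,k_{j+1})$. Their totals $s_j$ are positive for $j<n$. Fix such a $\nu$. Form the directed multigraph on $\EE\cup\{*\}$ with $\nu_{il}$ arcs $l\to i$, one arc $*\to\mathsf s$, and one arc $\mathsf r\to*$. Each mode $e$ has in-degree and out-degree $k_e$.

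By the BEST and matrix-tree theorems \cite[Theorems 5.6.2 and 5.6.4]{St}, the number of Euler circuits starting at $*$ is $\prod_e(k_e-1)!$ times the minor of the graph laplacian obtained by deleting $*$. This minor is $\det(K-\nu)$. If the graph is disconnected, the count and the minor both vanish. Each ray corresponds to $\nu!$ circuits, so
\begin{equation}\label{best}
\gamma_k=\sum_\nu\frac{k!}{\nu!}\,\det(1-M)\,S^\nu,\qquad M=K^{-1}\nu .
\end{equation}
Let $\tilde\nu$ and $\hat\nu$ be assembled from the matrices (\ref{tilde}) and (\ref{hat}). We claim that
\begin{equation}\label{split}
\det(1-M)=\det(1-\hat\nu)\prod_{j<n}\frac{s_j}{N_{j+1}} .
\end{equation}

Call the sets $\PP_j$ and $\QQ_j$ \emph{groups}. Write $\complex^\EE=V_0\oplus V_1$, where $V_0$ consists of the vectors that are constant on each group, and $V_1$ of the vectors $f$ with $\sum k_ef_e=0$ on each group. By (\ref{tilde}), the off-diagonal blocks of $\tilde\nu_j$ have zero row and column sums. In its two diagonal blocks, the row or column labelled $e$ has sum $k_e$. Hence $\tilde M=K^{-1}\tilde\nu$ preserves both $V_0$ and $V_1$. On $\complex^\EE/V_0$, in the coordinates $f_i-f_{i^*}$, its matrix is $\hat\nu$. Therefore
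\begin{equation}\label{V1}
\det\bigl((1-\tilde M)|_{V_1}\bigr)=\det(1-\hat\nu).
\end{equation}

For $j<n$, let $u_j$ and $w_j$ be the column and row vectors in (\ref{tilde}), extended by zero. Thus $\tilde\nu=\nu+\sum_ju_jw_j/s_j$. Let $\chi_j\in V_0$ be the indicator of the layers $j+1,\dots,n$. The vector $(K-\nu)\chi_j$ equals $-\nu_j^B\one$ on $\PP_j$, equals $\nu_j^C\one$ on $\QQ_{j+1}$, and vanishes elsewhere. That is, $(K-\nu)\chi_j=-u_j$.

Define a linear map $Q$ to be the identity on $V_0$, and set $Qf=f+\sum_j\chi_j(w_jf)/s_j$ for $f\in V_1$. Then $\det Q=1$, and $(1-M)Q=1-\tilde M$ on $V_1$. So $(1-M)Q$ preserves $V_1$. On the quotient $\complex^\EE/V_1\cong V_0$ it induces $1-\overline M$, where $\overline M$ is $M|_{V_0}$ followed by projection onto $V_0$. In the basis of indicators of groups, $\overline M$ is assembled from
\[
\begin{pmatrix}1-s_j/N_j&s_j/N_j\\ s_j/N_{j+1}&1-s_j/N_{j+1}\end{pmatrix}\quad(j<n),\qquad\text{and}\qquad(1)\quad(j=n).
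\]
For this chain every $Y_j$ in Lemma~\ref{lem-chain} equals $1$, so $\det(1-\overline M)=\prod_{j<n}s_j/N_{j+1}$. Together with (\ref{V1}), this proves (\ref{split}).

The chain $\hat\nu$ has no modes in layer $1$, so Lemma~\ref{lem-chain} gives $\det(1-\hat\nu)=\Lambda(\hat\nu_1)\cdots\Lambda(\hat\nu_n)$. Also $k!=\prod_j\rho^{(j)}!$, where $\rho^{(j)}$ is the vector of row sums of $\nu_j$. Hence (\ref{best}) becomes
\[
\gamma_k=\sum_{\nu_1,\dots,\nu_n}\ \prod_{j=1}^n\Bigl(\frac{\rho^{(j)}!}{\nu_j!}\,\theta(\nu_j)\,\Lambda(\hat\nu_j)\,S_j^{\nu_j}\Bigr),
\]
with the factors in increasing order of $j$. The tables $\nu_j$ vary independently, and summing the $j$th factor gives $\Phi^{(k_j,k_{j+1})}(S_j)$. This proves (\ref{product}). The formula for $G$ follows from (\ref{rays}). \qed

\subsection{Hook polynomials}\label{sec-hook}

Let $X$ be a $p\times q$ matrix variable, with leading principal minors $\Delta_1,\Delta_2,\dots$. For a partition $\lambda$ with at most $\min\{p,q\}$ parts, let $\Schur_\lambda(X):\Schur_\lambda\complex^q\to\Schur_\lambda\complex^p$ be the map induced by the Schur functor, written in bases of weight vectors. Let $\pol_\lambda$ be the span of its entries. We use three classical facts; see \cite[\S5.6]{GW} and \cite[Ch.~I]{Mac}.

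\begin{enumerate}
\item[(a)] The entries of all the $\Schur_\lambda(X)$ form a basis of $\complex[X]$. The spaces $\pol_\lambda$ are irreducible and pairwise inequivalent under $GL_p\times GL_q$, so every invariant subspace is a sum of some of them. The polynomial $\Delta_\lambda=\prod_i\Delta_i^{\lambda_i-\lambda_{i+1}}$ lies in $\pol_\lambda$.
\item[(b)] The weight $\alpha$ occurs in $\Schur_\lambda\complex^p$ with multiplicity equal to the number of semistandard tableaux of shape $\lambda$ and content $\alpha$.
\item[(c)] A power sum is an alternating sum of Schur functions of \emph{hooks} $(N-r,1^r)$:
\[
\tr\bigl((MX)^N\bigr)=\sum_{0\le r<\min\{N,p,q\}}(-1)^r\tr\bigl(\Schur_{(N-r,1^r)}(M)\,\Schur_{(N-r,1^r)}(X)\bigr).
\]
\end{enumerate}

By (a) and (c), the space $\hook$ of hook polynomials is the sum of the constants and the $\pol_\lambda$ with $\lambda$ a hook. For $\kappa=(\alpha,\beta)$, let $[h]_\kappa$ be the part of a power series $h(X)$ with row degrees $\alpha$ and column degrees $\beta$. Let $\hook^\kappa\subset\hook$ be the subspace with these degrees.

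For $\alpha\neq0$, a semistandard hook tableau of content $\alpha$ is determined by the set of entries below its corner, and this can be any subset of $\alpha^\circ$. So (a) and (b) give
\[
\dim\hook^\kappa=\sum_r\binom{\#\alpha^\circ}{r}\binom{\#\beta^\circ}{r}=\omega(\kappa).
\]
Let $(h_m^\kappa)$ be the basis of $\hook^\kappa$ provided by (a). We take it to be $1$ if $\kappa=0$, and $X$ if $p=q=|\kappa|=1$. For $N=|\kappa|\ge1$, fact (c) gives
\begin{equation}\label{dual}
\bigl[-\log\det(1-MX)\bigr]_\kappa=\frac1N\bigl[\tr\bigl((MX)^N\bigr)\bigr]_\kappa=\sum_m\check h^\kappa_m(M)\,h^\kappa_m(X),
\end{equation}
where the $\check h_m^\kappa$ form a basis of the hook polynomials in $M$ with row degrees $\beta$ and column degrees $\alpha$.

\begin{lem}\label{lem-closure}
Let $h\in\hook$. For fixed $S$, the homogeneous parts of $X\mapsto h(\Psi^S(X))$ are hook polynomials. For fixed $X$, so are those of $S\mapsto h(\Psi^S(X))$. In particular, affine substitutions $X\mapsto A+BXC$ preserve hook polynomials.
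\end{lem}

\begin{proof}
For small $\varepsilon$, the identity $\det(1-M_1M_2)=\det(1-M_2M_1)$ gives
\[
\det\bigl(1-\varepsilon M\Psi^S(X)\bigr)=\det(1-\varepsilon MA)\,\frac{\det(1-D_\varepsilon X)}{\det(1-DX)},\qquad
D_\varepsilon=D+\varepsilon C(1-\varepsilon MA)^{-1}MB .
\]
Each homogeneous part in $X$ of the logarithm of the right side is a hook polynomial. Taking the coefficient of $\varepsilon^N$ proves the first assertion for $h(Y)=\tr((MY)^N)$, and hence for all $h\in\hook$. The second follows from the first, because
\[
\Psi^S(X)=\begin{pmatrix}1&0\end{pmatrix}S\,\bigl(1-\diag(0,X)S\bigr)^{-1}\begin{pmatrix}1\\0\end{pmatrix}
\]
is a map of the same form in the variable $S$. The last assertion is the case $D=0$.
\end{proof}

Next consider the operators $\bes_{il}=\sum_{i',l'}X_{i'l'}\partial_{i'l}\partial_{il'}$, with derivatives taken in $X$. Write $(r^r)$ for the square partition with $r$ parts equal to $r$.

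\begin{lem}\label{lem-bessel}
The joint kernel of the $\bes_{il}$ in $\complex[X]$ is the sum of the spaces $\pol_{(r^r)}$, for $0\le r\le\min\{p,q\}$.
\end{lem}

\begin{proof}
The span of the $\bes_{il}$ is stable under $GL_p\times GL_q$. So the kernel is the sum of those $\pol_\lambda$ for which it contains $\Delta_\lambda$. Antisymmetry and cofactor expansion give
\[
\partial_{i'l}\partial_{il'}\Delta_r=-\partial_{i'l'}\partial_{il}\Delta_r,\qquad
\sum_{i',l'}X_{i'l'}(\partial_{i'l}\Delta_r)(\partial_{il'}\Delta_r)=\Delta_r\,\partial_{il}\Delta_r .
\]
Since $\partial_{il}\Delta_r$ has degree $r-1$, it follows that
\begin{equation}\label{cayley}
\bes_{il}\Delta_r^e=e(e-r)\,\Delta_r^{e-1}\partial_{il}\Delta_r\qquad(e\ge1).
\end{equation}
Thus $\Delta_{(r^r)}=\Delta_r^r$ lies in the kernel.

Conversely, suppose $\Delta_\lambda$ lies in the kernel and $\lambda$ has $r\ge1$ parts. Write $\Delta_\lambda=f\Delta_r^{\lambda_r}$, where $f$ involves neither row $r$ nor column $r$. Then $\bes_{rr}$ commutes with multiplication by $f$, and (\ref{cayley}) forces $\lambda_r=r$.

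Now put $E_{ii'}=\sum_lX_{il}\partial_{i'l}$, so that
\[
\sum_{i,l}X_{il}\bes_{il}=\sum_{i,i'}E_{ii'}E_{i'i}-p\sum_iE_{ii}.
\]
We have $E_{ii}\Delta_\lambda=\lambda_i\Delta_\lambda$, $E_{ii'}\Delta_\lambda=0$ for $i<i'$, and $[E_{ii'},E_{i'i}]=E_{ii}-E_{i'i'}$. So this operator multiplies $\Delta_\lambda$ by $\sum_{i\le r}\lambda_i(\lambda_i+1-2i)$, which must vanish. The sum is zero when every $\lambda_i=r$, and it is strictly increasing in each $\lambda_i\ge r$. Hence $\lambda=(r^r)$.
\end{proof}

\subsection{A single interface}

The next proof follows the pattern of \cite[\S4.4]{G}: both the operator and its associated quadratic form vanish on $\Psi$.

\begin{prop}\label{prop-wave}
For every polynomial $h$, we have $\Box_{il}\,h(\Psi^S(X))=0$ wherever $1-DX$ is invertible.
\end{prop}

\begin{proof}
Put $Y=\Psi^S(X)$ and $R=X(1-DX)^{-1}$, and set
\[
P=\begin{pmatrix}1&BR\end{pmatrix},\qquad Q=\begin{pmatrix}1\\RC\end{pmatrix},\qquad H=\begin{pmatrix}0&0\\0&R\end{pmatrix}.
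\]
For fixed $X$ we have $dR=R\,dD\,R$. Therefore
\[
dY=P\,dS\,Q,\qquad dP=P\,dS\,H,\qquad dQ=H\,dS\,Q .
\]
Moreover $P\Gamma Q=BRC-BRC=0$ and $\tr(\Gamma H)=0$. It follows that
\begin{align*}
\Box_{il}Y_{ab}&=H_{li}\,(P\Gamma Q)_{ab}+P_{ai}Q_{lb}\tr(\Gamma H)=0,\\
\sum_{i',l'}\Gamma_{i'l'}(\partial_{i'l}Y_{ab})(\partial_{il'}Y_{a'b'})&=(P\Gamma Q)_{ab'}\,Q_{lb}\,P_{a'i}=0 .
\end{align*}
The chain rule completes the proof.
\end{proof}

By Lemma~\ref{lem-closure} we can define an $\omega(\kappa)\times\omega(\kappa')$ matrix $T^{(\kappa,\kappa')}(S)$ by
\[
\bigl[h_m^\kappa\circ\Psi^S\bigr]_{\kappa'}=\sum_{m'}T^{(\kappa,\kappa')}_{mm'}(S)\,h^{\kappa'}_{m'} .
\]
In the notation of (\ref{backward}), $h_m^{k_j}(Y_j)$ equals $h_m^{k_j}(\Psi^{S_j}(Y_{j+1}))$ times the monomial $z^{k_j}$ in the variables of layer $j$. Applying this for $j=1,\dots,n$ gives a second factorization,
\begin{equation}\label{second}
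\gamma_k=T^{(k_1,k_2)}(S_1)\cdots T^{(k_n,0)}(S_n)\qquad(k\in\lat).
\end{equation}

Below, the indices $a,b,c,d$ range over $\PP,\QQ,\QQ',\PP'$, respectively. The entries of $S$ are then $A_{ab}$, $B_{ad}$, $C_{cb}$ and $D_{cd}$. For a polynomial $g(A,D)$ put
\[
\Theta g=\sum_{a,b,c,d}B_{ad}\,C_{cb}\,\partial_{ab}\partial_{cd}\,g .
\]

\begin{prop}\label{prop-T}
Let $\kappa\neq0$. The entries of $T^{(\kappa,\kappa')}$ are linearly independent hook polynomials of type $(\kappa,\kappa')$, and are annihilated by every $\Box_{il}$. If $\kappa'\ne0$, the part of $T_{mm'}^{(\kappa,\kappa')}$ that is linear in $B$ is $\Theta\bigl(h_m^\kappa(A)\,\check h^{\kappa'}_{m'}(D)\bigr)$.
\end{prop}

\begin{proof}
Each entry is a fixed linear combination of Taylor coefficients in $X$ of $h^\kappa_m(\Psi^S(X))$. It is therefore a hook polynomial by Lemma~\ref{lem-closure}, and a solution by Proposition~\ref{prop-wave}. For diagonal $u,v,u',v'$, replacing $S$ by $\diag(u,v')\,S\diag(v,u')$ replaces $\Psi^S(X)$ by $u\Psi^S(u'Xv')v$. This gives the type.

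If $\kappa'=0$, the entries are the $h_m^\kappa(A)$, which are independent. Suppose $\kappa'\ne0$. The part of $h(\Psi^S(X))$ that is linear in $B$ is $\sum_{a,b}\partial_{ab}h(A)\,(BRC)_{ab}$, with $R$ as above. Since $R_{dc}=-\partial_{cd}\log\det(1-DX)$, this equals $\Theta\bigl(-h(A)\log\det(1-DX)\bigr)$. The stated formula now follows from (\ref{dual}).

Finally, $\Theta g=0$ implies that every $\partial_{ab}\partial_{cd}g=0$. So $\Theta$ is injective on polynomials that are homogeneous of positive degree in each of $A$ and $D$. The linear parts of the entries are therefore independent, and so are the entries.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm-optimal}}

Formula (\ref{second}) shows that $R=\omega(k_j)$ is possible. The entries of each factor in (\ref{second}) are linearly independent polynomials, by Proposition~\ref{prop-T} and because $T^{(0,0)}=1$. So the values of that factor on a Zariski dense set span all matrices of its size. Consequently the values of the row $T^{(k_1,k_2)}\cdots T^{(k_{j-1},k_j)}$ span $\complex^{\omega(k_j)}$, as do the values of the column $T^{(k_j,k_{j+1})}\cdots T^{(k_n,0)}$. Choose a basis from among the values of each. The corresponding values of $\gamma_k$ form a nonsingular matrix of order $\omega(k_j)$. A representation with $R$ terms bounds its rank by $R$, so $R\ge\omega(k_j)$. \qed

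\subsubsection{Proof of Theorem~\ref{thm-basis}}

Make the given interface the second in a medium with $k=(k_1,\kappa,\kappa')$, omitting the third layer if it has no modes. By the preceding proof, as the other interfaces vary, the polynomials $S_2\mapsto\gamma_k$ span the same space as the entries of $T^{(\kappa,\kappa')}$. This space has dimension $\omega(\kappa)\omega(\kappa')$. By (\ref{product}) it lies in the span of the $\omega(\kappa)\omega(\kappa')$ entries of $\Phi^{(\kappa,\kappa')}$. Those entries are therefore another basis of it.

It remains to show that this space contains every hook polynomial $F$ of type $(\kappa,\kappa')$ that solves the wave equations. If $\kappa'=0$, then $F$ is a hook polynomial in $A$ alone, and we are done. So let $N=|\kappa|$ and $N'=|\kappa'|$ be positive. Write $F=\sum_sF_s$, where $F_s$ has degrees $N-s,\,s,\,s,\,N'-s$ in $A,B,C,D$. We use three of the four blocks of (\ref{box}):
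\begin{align}
\Box_{ad}&=\bes_{ad}-\sum_{c,b}C_{cb}\,\partial_{cd}\partial_{ab},\label{boxB}\\
\Box_{ab}&=\sum_{a',d}B_{a'd}\,\partial_{a'b}\partial_{ad}-\sum_{c,b'}C_{cb'}\,\partial_{cb}\partial_{ab'},\label{boxA}\\
\Box_{cd}&=\sum_{a,d'}B_{ad'}\,\partial_{ad}\partial_{cd'}-\sum_{c',b}C_{c'b}\,\partial_{c'd}\partial_{cb}.\label{boxD}
\end{align}
Here $\bes_{ad}$ acts in the variable $B$.

\emph{Step 1: $F_0=0$.} The part of $\Box_{ad}F=0$ of degree zero in $B$ gives $\partial_{cd}\partial_{ab}F_0=0$ for all indices. Since $N,N'>0$, Euler's identity gives $F_0=0$.

\emph{Step 2: $F_1=\Theta g$.} Write $F_1=\sum B_{ad}C_{cb}\,g_{ab,cd}(A,D)$. The operators (\ref{boxA}) and (\ref{boxD}) preserve the degree in $B$, so they annihilate $F_1$. Comparing coefficients gives
\[
\partial_{a'b}\,g_{ab',cd}=\partial_{ab'}\,g_{a'b,cd},\qquad \partial_{cd'}\,g_{ab,c'd}=\partial_{c'd}\,g_{ab,cd'} .
\]
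By Euler's identity, $g=(NN')^{-1}\sum A_{ab}D_{cd}\,g_{ab,cd}$ then satisfies $\partial_{ab}\partial_{cd}g=g_{ab,cd}$. Thus $F_1=\Theta g$. The row and column degrees of $g$ are $(\alpha,\beta)$ in $A$ and $(\beta',\alpha')$ in $D$.

\emph{Step 3: $g$ is a hook polynomial in $A$ and in $D$.} Fix $D$ and matrices $u,v$, and substitute
\[
S=\begin{pmatrix}1\\ \varepsilon u\end{pmatrix}A\begin{pmatrix}1&\varepsilon v\end{pmatrix}+\begin{pmatrix}0&0\\0&D\end{pmatrix}
\]
into $F$. By Lemma~\ref{lem-closure} the result is a hook polynomial in $A$. Since $F_0=0$, its coefficient of $\varepsilon^2$ is $F_1(A,Av,uA,D)$. Take $u$ and $v$ to be matrix units. We find that each $f=\partial_{cd}g(\cdot,D)$ has the property
\[
\sum_{a,b}(AEA)_{ab}\,\partial_{ab}f\in\hook\qquad\text{for every $q\times p$ matrix }E .
\]
The polynomials with this property form a $GL_p\times GL_q$-invariant space, hence a sum of spaces $\pol_\lambda$. For $f=\Delta_\lambda$ and $E$ the matrix unit in position $(1,1)$, cofactor expansion shows that the sum equals $\lambda_1\Delta_1\Delta_\lambda$. This lies in $\hook$ only if $\lambda$ is empty or a hook. So each $\partial_{cd}g$ is a hook polynomial in $A$, and by Euler's identity so is $g$. Interchanging $A\leftrightarrow D$ and $B\leftrightarrow C$ gives the same conclusion in $D$.

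\emph{Step 4.} By Step 3, $g$ is a linear combination of the products $h_m^\kappa(A)\check h_{m'}^{\kappa'}(D)$. By Proposition~\ref{prop-T} we may subtract a combination of the entries of $T^{(\kappa,\kappa')}$ from $F$ so that $F_1=0$. Step 1 still gives $F_0=0$. If $F\ne0$, its lowest nonzero term $F_s$ has $s\ge2$, and by (\ref{boxB}) it is annihilated by every $\bes_{ad}$. For fixed $A,C,D$, it is also a hook polynomial in $B$. No square $(r^r)$ with $r\ge2$ is a hook, so Lemma~\ref{lem-bessel} gives $F_s=0$. This contradiction shows that $F=0$. \qed

\subsection{Existence and uniqueness}\label{sec-unique}

\begin{lem}\label{lem-lattice}
A distribution satisfies \textup{(\ref{CR})} and \textup{(\ref{coupling})} if and only if it has the form $\sum_{k\in\nat^\EE}W_k(S)\,\delta(x-k)$, where $W_k$ is a polynomial that is homogeneous of degree $k_e$ in each row or column labelled $e$.
\end{lem}

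\begin{proof}
By (\ref{CR}), pairing $U$ with a test function in $x$ gives an entire function of $S$. By Cauchy's formula, each of its Taylor coefficients is obtained by pairing with a fixed test function in $S$. So $U=\sum_\nu S^\nu U_\nu(x)$, with distributions $U_\nu$ on $\real^\EE$. Equations (\ref{coupling}) say that $(x_e-m)U_\nu=0$ whenever a row or column labelled $e$ of one of the $\nu_j$ has sum $m$. Every mode labels a row or a column. Hence $U_\nu=0$ unless these sums define a single vector $k$, in which case $U_\nu$ is a multiple of $\delta(x-k)$. Only finitely many $\nu$ correspond to each $k$. The converse is Euler's identity.
\end{proof}

We next interpret (\ref{squares}). The inner product $\langle f,g\rangle=\bar f(\partial)g(0)=\sum_\nu\nu!\,\bar f_\nu g_\nu$ on $\complex[X]$ is invariant under unitary changes of variable. So the spaces $\pol_\lambda$ are mutually orthogonal. By irreducibility, $\pol_{(r^r)}$ is spanned by the polynomials $\det(\xi X\zeta)^r$, and this set is closed under conjugation of coefficients. Thus (\ref{squares}) says exactly that
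\begin{equation}\label{nosquare}
\text{no $W_k$, as a polynomial in $B_j$, has a component in $\pol_{(r^r)}$ with $r\ge2$.}
\end{equation}

\subsubsection{Proof of Theorem~\ref{thm-unique}}

By Theorem~\ref{thm-capture}, $\mathscr G=\sum_k\gamma_k\,\delta(x-k)$. By (\ref{second}) and Proposition~\ref{prop-T}, each $\gamma_k$, as a function of $S_j$, is a hook polynomial of type $(k_j,k_{j+1})$ annihilated by the wave operators. So $\mathscr G$ satisfies (\ref{CR})--(\ref{wave}). By Lemma~\ref{lem-closure}, $\gamma_k$ is also a hook polynomial in $B_j$, which gives (\ref{nosquare}). The degree in $B_j$ of the value of a ray is the number of times the ray passes the $j$th interface in each direction. So (\ref{trace}) holds by the description of $\mathcal E$ following (\ref{single}).

Now let $U$ be any solution. By Lemma~\ref{lem-lattice}, $U-\mathscr G=\sum_kW_k\,\delta(x-k)$. Fix $k$ and suppose that $W=W_k\ne0$. Then $W$ solves the wave equations and satisfies (\ref{nosquare}). Distinct $W_k$ share no monomials, so by (\ref{trace}) every monomial of $W$ has degree at least two in some $B_j$.

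Decompose $W=\sum_\sigma W^\sigma$ according to the degrees $\sigma=(\sigma_1,\dots,\sigma_{n-1})$ in $B_1,\dots,B_{n-1}$. Choose $W^\sigma\neq0$ with $\sum_j\sigma_j$ minimal, and choose $j$ with $\sigma_j\ge2$. In (\ref{boxB}) for the $j$th interface, the first term lowers $\sigma_j$ by one and the second preserves $\sigma$. By minimality, $\bes_{ad}W^\sigma=0$ for all $a$ and $d$. By Lemma~\ref{lem-bessel}, $W^\sigma$ lies in $\pol_{(r^r)}$ as a polynomial in $B_j$, where $r^2=\sigma_j\ge2$. This contradicts (\ref{nosquare}). Hence $U=\mathscr G$. \qed

\medskip
The conditions (\ref{squares}) are needed. Let $1<j<n$ and $2\le r\le\min\{p_j,q_j,p_{j+1},q_{j+1}\}$, and consider
\[
\bigl(\Delta_r(D_{j-1})\,\Delta_r(B_j)\,\Delta_r(C_j)\,\Delta_r(A_{j+1})\bigr)^r\,\delta(x-k).
\]
Here $k$ equals $r$ on the first $r$ modes of each of $\PP_j,\QQ_j,\PP_{j+1},\QQ_{j+1}$, and is zero elsewhere. The wave operators annihilate functions of $A$ alone and of $D$ alone. On functions of $B$ and $C$ they reduce, up to sign, to the operators $\bes$ in those variables. So by (\ref{cayley}) this distribution solves (\ref{CR})--(\ref{wave}). Adding it to $\mathscr G$ preserves every boundary condition except (\ref{squares}) for this pair $(j,r)$.

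\section{Conclusions}

Both a smooth global model and a product formula exist for every piecewise constant system (\ref{model}), and for the larger class (\ref{delay}). For these systems this answers the question raised in \cite{G,G17}. We close with remarks on the formula and on its scope.

\subsection{Explicit formulas}

For a fixed number of modes, the number of tables at the $j$th interface grows polynomially in $|k_j|+|k_{j+1}|$. Summing over classes of rays as in (\ref{best}) involves the product of these numbers over all interfaces, whereas (\ref{product}) involves only their sum.

Formula (\ref{product}) is a polynomial identity, so it holds over any commutative $\complex$-algebra. In particular, the entries of the $S_j$ may be distributions in time supported in $[0,\infty)$, multiplied by convolution. The formula then describes interfaces with memory.

\subsection{Scope of the results}

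Theorem~\ref{thm-optimal} concerns Zariski dense families of interfaces, such as all lossless ones. In a class with further symmetry, such as isotropic elastic solids, the product formula still holds, but we do not claim that its sizes are minimal for every echo. The global model uses independent complex parameters, and we have not identified an analogue of the riemannian scattering disk of \cite{G}. Curved interfaces are not treated.

\begin{thebibliography}{99}

\bibitem{BCKN}
H.~L. Bodlaender, M.~Cygan, S.~Kratsch, and J.~Nederlof.
Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth.
{\em Inform. and Comput.}, 243:86--111, 2015.

\bibitem{FK}
J.~Faraut and A.~Kor\'anyi.
Function spaces and reproducing kernels on bounded symmetric domains.
{\em J. Funct. Anal.}, 88:64--89, 1990.

\bibitem{G14}
P.~C. Gibson.
The combinatorics of scattering in layered media.
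{\em SIAM J. Appl. Math.}, 74(4):919--938, 2014.

\bibitem{G}
P.~C. Gibson.
A smooth global model for scattering in layered media.
arXiv:1412.6138, 2014.

\bibitem{G17}
P.~C. Gibson.
Fourier expansion of disk automorphisms via scattering in layered media.
{\em J. Fourier Anal. Appl.}, 23, 2017. arXiv:1603.02304.

\bibitem{G19}
P.~C. Gibson.
Disk polynomials and the one-dimensional wave equation.
{\em J. Approx. Theory}, 244:37--56, 2019.

\bibitem{GW}
R.~Goodman and N.~R. Wallach.
{\em Symmetry, Representations, and Invariants}.
Springer, 2009.

\bibitem{Hr}
F.~Hron.
Criteria for selection of phases in synthetic seismograms for layered media.
{\em Bull. Seismol. Soc. Amer.}, 61:765--779, 1971.

\bibitem{Ken}
B.~L.~N. Kennett.
{\em Seismic Wave Propagation in Stratified Media}.
Cambridge University Press, 1983.

\bibitem{Mac}
I.~G. Macdonald.
{\em Symmetric Functions and Hall Polynomials}.
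Oxford University Press, second edition, 1995.

\bibitem{MS}
J.~M\"ollers and B.~Schwarz.
Bessel operators on Jordan pairs and small representations of semisimple Lie groups.
arXiv:1604.01060, 2016.

\bibitem{RS}
R.~Raz and B.~Spieker.
On the ``log rank''-conjecture in communication complexity.
{\em Combinatorica}, 15:567--588, 1995.

\bibitem{SS}
H.~Schanz and U.~Smilansky.
Periodic-orbit theory of Anderson localization on graphs.
{\em Phys. Rev. Lett.}, 84:1427--1430, 2000.

\bibitem{Sm}
N.~S. Smirnova.
One method of computation of wave fields in layered elastic media.
{\em Zap. Nauchn. Sem. LOMI}, 186:154--171, 1990; translated in {\em J. Math. Sci.}, 73(3):397--407, 1995.

\bibitem{St}
R.~P. Stanley.
{\em Enumerative Combinatorics}, volume~2.
Cambridge University Press, 1999.

\bibitem{Wh}
P.~Whittle.
Some distribution and moment formulae for the Markov chain.
{\em J. Roy. Statist. Soc. Ser. B}, 17:235--242, 1955.

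\end{thebibliography}
\end{document}
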